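\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{ass}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}
\title[Geometric Rough Flows from Two ODEs]
{Geometric Rough Flows from Two Ordinary Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Driver's theorem that a rough differential
equation on a complete Riemannian manifold has a unique global flow when the
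brackets of the driving fields, up to an order fixed by the roughness, are
bounded and have bounded covariant derivatives. We mollify the rough path and
regard the mollification scale as a second time variable. A Stokes formula then
expresses the rough flow explicitly through the flows of two ordinary
differential equations. The proof uses no sewing lemma, no localization and no
earlier result on rough differential equations.
\end{abstract}
\subjclass[2020]{60L20 (primary), 34C40, 53C29}
\keywords{Rough paths, Rough flows, Riemannian manifolds, Stokes formula}
\maketitle
\tableofcontents

\section{Introduction\label{sec.1}}

\subsection{Overview\label{sec.1.1}}

One of the simplest equations driven by an irregular path is $dy=a\,db$, where
$a,b:\R\to\R$ are $\alpha$-H\"older. Let $a(u,\lambda)$ and $b(u,\lambda)$ be
their mollifications at scale $\lambda>0$, and let $c$ be the contour
$(s,\eps)\to(s,1)\to(t,1)\to(t,\eps)$. Green's formula gives
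\begin{equation}\label{e.green}
\int_s^t(a\,\partial_ub)(u,\eps)\,du=\int_c a\,db+\int_s^t\!\!\int_\eps^1
(\partial_ua\,\partial_\lambda b-\partial_\lambda a\,\partial_ub)\,d\lambda\,du.
\end{equation}
Each derivative here is $O(\lambda^{\alpha-1})$. If $2\alpha>1$, the right side
therefore converges absolutely at $\eps=0$, and we obtain Young's integral
without forming a Riemann sum.

The purpose of this paper is to show that the same computation solves nonlinear
equations of any roughness, globally, on a manifold. The Jacobian in
Eq.~(\ref{e.green}) becomes a curvature, which measures the failure of the
driving fields to be nilpotent of step $\kappa$. This curvature is
$O(\lambda^{(\kappa+1)\alpha-2})$, and so it is integrable under the usual rough
path condition $(\kappa+1)\alpha>1$. The outcome is a new proof of the main
theorem of Driver \cite{Driver}, which is restated as Theorem \ref{thm.main}
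below.

Rough differential equations were introduced by Lyons \cite{Lyons}. The notion
of solution used here is Bailleul's \cite{Bailleul}, which has a precursor in
Davie \cite{Davie}. Following Bailleul, the proof in \cite{Driver} composes
approximate flows along finer and finer partitions. It develops a sewing theorem
on metric spaces and imports two Baker--Campbell--Hausdorff estimates from the
companion paper \cite{DriverLog}. Its hardest step is to bound the Lipschitz
constants of the compositions. That step takes an induction on the tangent
bundle, involving second derivatives and the Riemann tensor, followed by a
cut-off and patching argument. Weidner \cite{Weidner} obtained similar existence
results by localizing to the Euclidean theory; see the comparison in
\cite[Section 1.1]{Driver}. Other nonlinear sewing lemmas are given by Brault
and Lejay \cite{BL}, by Curry and Manchon \cite{CM} and, locally on manifolds,
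by Kern and Lyons \cite{KL}. For non-explosion and a priori bounds in linear
spaces see \cite{BC,Ying,ABZ}.

In the proof below there are no long compositions to control. The solution is a
composition of three diffeomorphisms, each obtained from an ordinary
differential equation (ODE). The flow property, global existence and the local
Lipschitz bound can be read from this formula. The formula and the error
estimate both come from one identity, Theorem \ref{thm.stokes}. Apart from
textbook facts on Lie groups and complete manifolds, the only input is the
classical ODE theory recalled in Proposition \ref{pro.ode}.

Several of the ideas have a history. The use of an extension to a half space, as
in Eq.~(\ref{e.green}), is known for Jacobians and Young integrals; see Brezis
and Nguyen \cite{BN} and Haj{\l}asz, Mirra and Schikorra \cite{HMS}. Green's
formula is used for rough integrals by Feyel and de La Pradelle \cite{FP}.
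Theorem \ref{thm.stokes} is the classical formula for the variation of parallel
transport (see for example \cite{Gross}), with diffeomorphisms in place of
matrices. Corollary \ref{cor.log} is a version of
\cite[Theorem 1.30]{DriverLog}, which we reprove. Removing the noise by a time
dependent change of variables goes back to Doss \cite{Doss} and Sussmann
\cite{Sussmann}, for scalar noise or commuting fields. A continuous scale
parameter is also used by Chandra and Ferdinand \cite{CF}, who solve rough
equations by the Polchinski flow. To my knowledge, what is new here is the
representation in Eq.~(\ref{e.rep}) and the proof of Theorem \ref{thm.main}
that it provides.

\subsection{Basic Notations\label{sec.1.2}}

\begin{notation}[The manifold]
Let $(M,g)$ be a connected, complete Riemannian manifold with distance
$d(\cdot,\cdot)$ and Levi-Civita derivative $\nabla$. For a smooth vector field
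$Y\in\Gamma(TM)$ and maps $f,f':M\to M$, put
\[
|Y|_M:=\sup_m|Y(m)|,\quad |\nabla Y|_M:=\sup_{|v|=1}|\nabla_vY|,\quad
d_M(f,f'):=\sup_md(f(m),f'(m)).
\]
We write $e^Y$ for the time one flow of $Y$, $\Lip_K(f)$ for the Lipschitz
constant of $f|_K$, and $f_*$ for the differential of $f$. If $f$ is a
diffeomorphism, $f_*Y$ is the vector field $f_*\circ Y\circ f^{-1}$.
\end{notation}

\begin{notation}[The group]
Fix $d,\kappa\in\mathbb{N}$. Let
$\mathcal{A}=\bigoplus_{k=0}^\kappa(\R^d)^{\otimes k}$ be the truncated tensor
algebra with its Euclidean norm, and let $z_k$ be the degree $k$ part of
$z\in\mathcal{A}$. Let $F=F^{(\kappa)}(\R^d)\subset\mathcal{A}$ be the graded
Lie algebra generated by $\R^d$, and let
$G=G^{(\kappa)}_{\mathrm{geo}}(\R^d)=\exp F\subset\mathcal{A}$ be its Lie group.
The maps $\exp:F\to G$ and $\log:G\to F$ are polynomial and inverse to each
other. For $r>0$, the \textbf{dilation} $\delta_rz:=\sum_kr^kz_k$ is an algebra
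automorphism preserving $F$ and $G$.
\end{notation}

\begin{ass}
The numbers $T\in(0,\infty)$ and $\alpha\in(0,1]$ are fixed, and
\[
\theta:=(\kappa+1)\alpha>1.
\]
\end{ass}

\begin{definition}[Rough paths]
An \textbf{$\alpha$-H\"older geometric rough path} is the family of increments
$X_{s,t}=x_s^{-1}x_t$ of a path $x:[0,T]\to G$ such that, for some $C_X<\infty$,
\begin{equation}\label{e.holder}
|(X_{s,t})_k|\le C_X|t-s|^{k\alpha}\quad\text{for }s,t\in[0,T]
\text{ and }1\le k\le\kappa.
\end{equation}
It is equivalent to ask this only for $s\le t$, since inversion on $G$ is
polynomial and commutes with dilations.
\end{definition}

\begin{definition}[Dynamical systems and their curvature]
A \textbf{dynamical system} is a linear map $V:\R^d\to\Gamma(TM)$. It extends to
a homomorphism on the free Lie algebra over $\R^d$. Restricting to degrees at
most $\kappa$ gives a linear map $F\ni A\mapsto V_A$. We put
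\[
\Lambda:=\sup\{|V_A|_M+|\nabla V_A|_M:A\in F,\ |A|=1\},
\]
and define the \textbf{curvature} of $V$ to be the bilinear map
\[
\Omega(A,B):=[V_A,V_B]-V_{[A,B]}\quad\text{for }A,B\in F,
\]
where $[A,B]$ is the truncated bracket of $F$.
\end{definition}

In the notation of \cite{Driver}, the condition $\Lambda<\infty$ reads
$|V^{(\kappa)}|_M+|\nabla V^{(\kappa)}|_M<\infty$.

\subsection{Statement of the Main Results\label{sec.1.3}}

Fix a rough path $X$ and a dynamical system $V$.

\begin{theorem}[{Global Existence, \cite[Theorem 1.27]{Driver}}]\label{thm.main}
Suppose that $\Lambda<\infty$. Then each $V_A$ is complete, so that
$\mu_{t,s}:=e^{V_{\log X_{s,t}}}$ is defined, and there is a unique
$\varphi\in C([0,T]^2\times M,M)$ with the following properties.
\begin{enumerate}
\item $\varphi_{t,t}=Id$ for all $t\in[0,T]$.
\item $\varphi_{t,s}\circ\varphi_{s,r}=\varphi_{t,r}$ for all $r,s,t\in[0,T]$.
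\item For some $C<\infty$,
\begin{equation}\label{e.main}
d_M(\varphi_{t,s},\mu_{t,s})\le C|t-s|^\theta\quad\text{for all }s,t\in[0,T].
\end{equation}
\end{enumerate}
Moreover, $\sup_{s,t}\Lip_K(\varphi_{t,s})<\infty$ for every compact
$K\subset M$.
\end{theorem}

We prove this by writing $\varphi$ down. Theorem \ref{thm.ext} below provides a
$G$-valued mollification $\gamma(u,\lambda)$ of $x_u$ at scale $\lambda$. For
this map, and for any other smooth $G$-valued map $\gamma$ of two variables, we
use the following notation.

\begin{notation}[Horizontal and vertical flows]\label{not.flows}
Let
\[
\xi:=\gamma^{-1}\partial_u\gamma\in F,\quad
\eta:=\gamma^{-1}\partial_\lambda\gamma\in F,\quad\text{and}\quad
\omega:=\Omega(\xi,\eta)\in\Gamma(TM).
\]
For fixed $\lambda$, let $\varphi^\lambda_{t,s}$ be the flow of
$u\mapsto V_{\xi(u,\lambda)}$ from $u=s$ to $u=t$. For fixed $u$, let
$\psi^u_{b,a}$ be the flow of $\lambda\mapsto V_{\eta(u,\lambda)}$ from
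$\lambda=a$ to $\lambda=b$.
\end{notation}

\begin{theorem}[Representation]\label{thm.rep}
Suppose that $\Lambda<\infty$ and let $\gamma$ be as in Theorem \ref{thm.ext}.
Then the vertical flows extend to $\lambda=0$, and
\[
W_u:=V_{\xi(u,T)}+\int_0^T(\psi^u_{T,\lambda})_*\,\omega(u,\lambda)\,d\lambda
\]
is a bounded vector field, continuous in $u\in[0,T]$ and smooth on $M$. If
$\chi_{t,s}$ is its flow, then the flow in Theorem \ref{thm.main} is
\begin{equation}\label{e.rep}
\varphi_{t,s}=\psi^t_{0,T}\circ\chi_{t,s}\circ\psi^s_{T,0}.
\end{equation}
In particular, each $\varphi_{t,s}$ is a smooth diffeomorphism.
\end{theorem}

Both theorems are proved in Section \ref{sec.4}. As in \cite{Driver,Weidner}, a
conformal change of metric then removes the bound on $|V_A|_M$. For completeness
we recall their argument in Appendix \ref{sec.5}.

\begin{corollary}[{\cite[Corollary 1.31]{Driver}}]\label{cor.conf}
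Suppose only that $|\nabla V_A|_M<\infty$ for all $A\in F$, and fix $o\in M$.
Then the conclusions of Theorem \ref{thm.main} hold with $d$ replaced by the
length metric $\bar d$ of $(1+d(o,\cdot))^{-2}g$.
\end{corollary}

\subsection{Examples\label{sec.1.4}}

\begin{example}[Young equations]
If $\kappa=1$, then $G\cong\R^d$, $\gamma$ is the ordinary mollification of $x$,
and $\omega=[V_{\partial_u\gamma},V_{\partial_\lambda\gamma}]$. For $d=2$ and
$\gamma=(a,b)$, this is $[V_{e_1},V_{e_2}]$ times the Jacobian in
Eq.~(\ref{e.green}).
\end{example}

\begin{example}[Nilpotent systems]
If all brackets of $\kappa+1$ driving fields vanish, then $\Omega=0$. The error
terms in the proof of Eq.~(\ref{e.main}) are bounded by integrals of the
curvature, and so in this case $\varphi=\mu$.
\end{example}

\section{A Stokes formula for flows\label{sec.2}}

In Sections \ref{sec.2}--\ref{sec.4} we assume $\Lambda<\infty$. Unless stated
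otherwise, $C$ denotes a constant depending only on $d$, $\kappa$, $\alpha$,
$T$, $\Lambda$ and $C_X$, whose value may change from line to line.

\subsection{Ordinary Flows\label{sec.2.1}}

Call a family of smooth maps, or of vector fields, on $M$ \textbf{regular} if,
in local coordinates, its derivatives in $m\in M$ of every order $\ge0$ are
jointly continuous in $m$ and the parameters. No differentiability in the
parameters is required. By the chain rule, compositions of regular families are
regular.

\begin{proposition}[Classical ODE theory]\label{pro.ode}
Let $Y^p_t$ be a regular family of vector fields with
$\sup_{p,t}|Y^p_t|_M<\infty$, where $t$ ranges over a compact interval and $p$
over a compact box. Then the flow $\Phi^p_{t,s}$ of $t\mapsto Y^p_t$ exists for
all $s,t$, and it is a regular family of diffeomorphisms with parameters
$(p,s,t)$. Suppressing $p$, for each $v\in TM$ the field $E(t)=(\Phi_{t,s})_*v$
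solves $\nabla_tE=\nabla_EY_t$.
\end{proposition}

This is the usual theorem on dependence on initial data and parameters; see
\cite[Chapter V]{Hartman}. There is no explosion because, on a complete
manifold, a curve of finite length stays in a compact set. We will use two
consequences of the last assertion. First, by Gronwall's inequality,
\begin{equation}\label{e.gronwall}
|(\Phi_{t,s})_*v|\le|v|\exp\Big|\int_s^t|\nabla Y_u|_M\,du\Big|.
\end{equation}
Second, by variation of constants, if $E$ and $f$ are fields along an integral
curve of $Y$ with $\nabla_tE=\nabla_EY_t+f$ and $E(s)=0$, then
\begin{equation}\label{e.duhamel}
E(t)=\int_s^t(\Phi_{t,u})_*f(u)\,du.
\end{equation}

\subsection{Rectangles\label{sec.2.2}}

The next theorem describes the flow along the bottom edge of a rectangle in
terms of the other three edges and the curvature inside. Its estimate does not
involve the length of the bottom edge. This is what will allow that edge to
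become rough.

\begin{theorem}[Stokes formula]\label{thm.stokes}
Let $J$ be a compact interval, let $\gamma:J\times[a,b]\to G$ be smooth, and use
Notation \ref{not.flows}. Then
\[
\chi_{t,s}:=\psi^t_{b,a}\circ\varphi^a_{t,s}\circ\psi^s_{a,b}\qquad(s,t\in J)
\]
is the flow of the time dependent vector field
\begin{equation}\label{e.W}
u\mapsto V_{\xi(u,b)}+\int_a^b(\psi^u_{b,\lambda})_*\,\omega(u,\lambda)\,d\lambda.
\end{equation}
If moreover $\int_J|\xi(u,b)|\,du\le L$ and
$\sup_{u\in J}\int_a^b|\eta(u,\lambda)|\,d\lambda\le L$, then
\begin{equation}\label{e.stokes}
d_M\big(\varphi^a_{t,s},\ \psi^t_{a,b}\circ\varphi^b_{t,s}\circ\psi^s_{b,a}\big)
\le e^{3\Lambda L}\int_J\int_a^b|\omega(u,\lambda)|_M\,d\lambda\,du.
\end{equation}
\end{theorem}

\begin{proof}
Fix $s\in J$ and $m\in M$, and let
\[
y(u,\lambda):=\psi^u_{\lambda,a}\circ\varphi^a_{u,s}\circ\psi^s_{a,b}(m)
\quad\text{and}\quad E:=\partial_uy-V_\xi(y).
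\]
Then $\partial_\lambda y=V_\eta(y)$ and $E(u,a)=0$. Since $\nabla$ is torsion
free,
\begin{align*}
\nabla_\lambda\partial_uy=\nabla_u\partial_\lambda y
&=V_{\partial_u\eta}+\nabla_{V_\xi}V_\eta+\nabla_EV_\eta,\quad\text{while}\\
\nabla_\lambda\big(V_\xi(y)\big)&=V_{\partial_\lambda\xi}+\nabla_{V_\eta}V_\xi,
\end{align*}
with all fields evaluated at $y$. Differentiating the definitions of $\xi$ and
$\eta$ gives $\partial_\lambda\xi-\partial_u\eta=[\xi,\eta]$. Subtracting the
two lines above, we therefore find
\[
\nabla_\lambda E=\nabla_EV_\eta+[V_\xi,V_\eta]-V_{[\xi,\eta]}
=\nabla_EV_\eta+\omega.
\]
By Eq.~(\ref{e.duhamel}), $E(u,b)$ is the integral in Eq.~(\ref{e.W}) evaluated
at the point $y(u,b)=\chi_{u,s}(m)$. As $\chi_{s,s}(m)=m$, this proves the first
assertion.

The curve $u\mapsto\varphi^b_{t,u}(y(u,b))$ joins $\varphi^b_{t,s}(m)$ to
$\chi_{t,s}(m)$, and its velocity is $(\varphi^b_{t,u})_*E(u,b)$. By
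Eq.~(\ref{e.gronwall}), each of the maps $\varphi^b_{t,u}$ and
$\psi^u_{\lambda',\lambda}$ is $e^{\Lambda L}$-Lipschitz. Hence
\[
d_M(\chi_{t,s},\varphi^b_{t,s})\le
e^{2\Lambda L}\int_J\int_a^b|\omega|_M\,d\lambda\,du.
\]
Composing with $\psi^t_{a,b}$ on the left and $\psi^s_{b,a}$ on the right gives
Eq.~(\ref{e.stokes}).
\end{proof}

\subsection{Short Paths\label{sec.2.3}}

\begin{lemma}[Curvature bound]\label{lem.curv}
For $A,B\in F$ and $0<r\le T^\alpha$,
\[
|\Omega(\delta_rA,\delta_rB)|_M\le Cr^{\kappa+1}|A||B|.
\]
\end{lemma}

\begin{proof}
We have $\Omega(\delta_rA,\delta_rB)=\sum_{i,j}r^{i+j}\Omega(A_i,B_j)$. The
terms with $i+j\le\kappa$ vanish by the definition of $V$ on $F$. In the other
terms $[A_i,B_j]=0$, so
$\Omega(A_i,B_j)=\nabla_{V_{A_i}}V_{B_j}-\nabla_{V_{B_j}}V_{A_i}$, which is
bounded by $2\Lambda^2|A||B|$.
\end{proof}

For a piecewise smooth path $c:[0,1]\to G$, let $P(c)$ be the flow of
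$V_{c^{-1}\dot c}$ from time $0$ to time $1$. Let
$\ell(c):=\int_0^1|c^{-1}\dot c|\,du$ be the length of $c$ in the left invariant
Riemannian metric on $G$. Neither changes when $c$ is left translated or
reparametrized. Concatenating paths composes the maps $P$, and reversing a path
inverts $P$.

\begin{corollary}[Logarithm estimate]\label{cor.log}
If $0<r\le T^\alpha$ and $\ell(\delta_{1/r}c)\le L$, then, with $C$ depending
also on $L$,
\[
d_M\big(P(c),e^{V_A}\big)\le Cr^{\kappa+1},\quad\text{where }
A:=\log\big(c(0)^{-1}c(1)\big).
\]
\end{corollary}

\begin{proof}
We may assume that $c(0)=1$ and, by slowing to a stop at the corners, that $c$
is smooth. The path $\delta_{1/r}c$ lies in the closed ball of radius $L$ about
$1$, which is compact because left invariant metrics are complete. Hence
$Z:=\log\delta_{1/r}c$ satisfies $|Z|\le C$ and $\int_0^1|\dot Z|\,du\le C$.

Apply Theorem \ref{thm.stokes} on $[0,1]^2$ to the cone
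$\gamma(u,\lambda):=\delta_re^{(1-\lambda)Z(u)}$. Here $\delta_{1/r}\eta=-Z$,
while $\delta_{1/r}\xi$ is linear in $\dot Z$ with coefficients polynomial in
$(\lambda,Z)$. Thus $|\eta|\le C$, and Lemma \ref{lem.curv} gives
$|\omega|_M\le Cr^{\kappa+1}|\dot Z|$. The bottom edge gives
$\varphi^0_{1,0}=P(c)$, and $\gamma=1$ on the left and top edges. On the right
edge $\eta=-A$, so $\psi^1_{0,1}=e^{V_A}$. The claim is now
Eq.~(\ref{e.stokes}) with $s=0$ and $t=1$.
\end{proof}

\section{Mollifying a rough path\label{sec.3}}

We mollify $x$ in the vector space $\mathcal{A}$ and then return to $G$ by a map
which respects left translations and dilations.

\begin{lemma}[Retraction onto $G$]\label{lem.retract}
There is a polynomial map $\Pi$ from $\{z\in\mathcal{A}:z_0=1\}$ to $G$ such
that
\[
\Pi(1)=1,\quad\Pi(qz)=q\,\Pi(z),\quad\text{and}\quad\Pi(\delta_rz)=\delta_r\Pi(z)
\]
for all $q\in G$ and $r>0$.
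\end{lemma}

\begin{proof}
Let $\pi:\mathcal{A}\to F$ be the orthogonal projection, which preserves
degrees. Consider the equation $\pi(e^{-B}z)=0$ for $B\in F$. Its degree $k$
part has the form
\[
B_k=\text{an $F$-valued polynomial in }z,B_1,\dots,B_{k-1}.
\]
So there is exactly one solution $B$, and it is polynomial in $z$. Put
$\Pi(z):=e^B$. This is the only element of $G$ satisfying
$\pi(\Pi(z)^{-1}z)=0$, and the three identities follow from that uniqueness.
\end{proof}

\begin{theorem}[Extension to the half plane]\label{thm.ext}
There is a continuous map $\gamma:\R\times[0,\infty)\to G$, smooth for
$\lambda>0$, such that $\gamma(u,0)=x_u$ for $u\in[0,T]$ and
\begin{equation}\label{e.ext}
|\delta_{\lambda^{-\alpha}}\xi(u,\lambda)|+
|\delta_{\lambda^{-\alpha}}\eta(u,\lambda)|\le C/\lambda
\quad\text{for all }u\in\R\text{ and }\lambda>0.
\end{equation}
\end{theorem}

\begin{proof}
Extend $x$ to be constant on each side of $[0,T]$, which preserves
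Eq.~(\ref{e.holder}). Fix $\rho\in C_c^\infty((-1,1))$ with $\int\rho=1$, and
set
\[
\bar x(u,\lambda):=\int\rho(v)\,x_{u+\lambda v}\,dv\quad\text{and}\quad
\gamma:=\Pi(\bar x).
\]
Then $\gamma$ is continuous, it is smooth for $\lambda>0$, and
$\gamma(u,0)=x_u\Pi(1)=x_u$. If $\partial$ is $\partial_u$ or
$\partial_\lambda$, then
$\lambda\,\partial\bar x=\int\tilde\rho(v)\,x_{u+\lambda v}\,dv$, where
$\tilde\rho$ is $-\rho'$ or $-(v\rho)'$ respectively.

Now fix $(u,\lambda)$, and with it the linear map
$S:=\delta_{\lambda^{-\alpha}}(x_u^{-1}\,\cdot\,)$. By Eq.~(\ref{e.holder}),
$Sx_{u+\lambda v}=\delta_{\lambda^{-\alpha}}X_{u,u+\lambda v}$ is bounded by $C$
for $|v|\le1$. Hence so are $z:=S\bar x(u,\lambda)$ and
$w:=S(\lambda\,\partial\bar x(u,\lambda))$. By Lemma \ref{lem.retract},
$S\gamma=\Pi(S\bar x)$. At the point $(u,\lambda)$ we therefore have
\[
\lambda\,\delta_{\lambda^{-\alpha}}(\gamma^{-1}\partial\gamma)
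=\lambda\,(S\gamma)^{-1}\partial(S\gamma)=\Pi(z)^{-1}\,\Pi'(z)w.
\]
The right side is a fixed polynomial in $(z,w)$, and so it is bounded by $C$.
\end{proof}

\section{Proof of Theorems \ref{thm.main} and \ref{thm.rep}\label{sec.4}}

Each $V_A$ is bounded and hence complete. Let $\gamma$ be as in Theorem
\ref{thm.ext}. Since $|\delta_rA|\le r|A|$ for $A\in F$ and $r\le1$,
Eq.~(\ref{e.ext}) implies
\begin{equation}\label{e.scale}
|\delta_{h^{-\alpha}}\xi|+|\delta_{h^{-\alpha}}\eta|
\le Ch^{-\alpha}\lambda^{\alpha-1}\quad\text{for }0<\lambda\le h.
\end{equation}
Taking $h=T$ here, and combining Eq.~(\ref{e.ext}) with Lemma \ref{lem.curv} for
$r=\lambda^\alpha$, we get
\begin{equation}\label{e.int}
|\xi|+|\eta|\le C\lambda^{\alpha-1}\quad\text{and}\quad
|\omega|_M\le C\lambda^{\theta-2}\quad\text{for }0<\lambda\le T.
\end{equation}
Both bounds are integrable at $\lambda=0$.

\subsection{Existence proof\label{sec.4.1}}

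\textbf{(1) The vertical flows reach $\lambda=0$.} After the time change
$\lambda=\tau^{2/\alpha}$, the vertical flow is driven by $V_{\tilde\eta}$,
where
\[
\tilde\eta(u,\tau):=\tfrac2\alpha\,\tau^{2/\alpha-1}\,\eta(u,\tau^{2/\alpha}).
\]
By Eq.~(\ref{e.int}), $|\tilde\eta|\le C\tau$, so $\tilde\eta$ extends
continuously to $\tau=0$. By Proposition \ref{pro.ode}, $\psi^u_{b,a}$ extends
to a regular family of diffeomorphisms with parameters $(u,a,b)\in[0,T]^3$, and
$(\psi^u_{b,a})^{-1}=\psi^u_{a,b}$.

\smallskip
\textbf{(2) Construction of $\varphi$.} For $\eps,u\in[0,T]$, let
\[
W^\eps_u:=V_{\xi(u,T)}+
\int_\eps^T(\psi^u_{T,\lambda})_*\,\omega(u,\lambda)\,d\lambda.
\]
By Eqs.~(\ref{e.gronwall}) and (\ref{e.int}), the integrand is bounded on $M$ by
$C\lambda^{\theta-2}$, and so $|W^\eps_u|_M\le C$.

The values of $\Omega$ span a finite dimensional space of smooth vector fields,
on which $|\cdot|_M$ is a norm, and $\lambda^{2-\theta}\omega$ stays in a
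bounded subset of this space. Together with step (1), this shows that each
coordinate derivative in $m$ of the integrand is continuous for $\lambda>0$ and
is $O(\lambda^{\theta-2})$, uniformly in $u$ and locally uniformly in $m$. By
dominated convergence, $W^\eps_u$ is regular for $(\eps,u)\in[0,T]^2$.

By Proposition \ref{pro.ode}, the flow $\chi^\eps_{t,s}$ of $W^\eps$ exists and
is regular for $(\eps,s,t)\in[0,T]^3$. As in Eq.~(\ref{e.rep}), define
\[
\varphi_{t,s}:=\psi^t_{0,T}\circ\chi^0_{t,s}\circ\psi^s_{T,0}.
\]
This is a regular family of diffeomorphisms. It satisfies items (1) and (2) of
Theorem \ref{thm.main}, because $\chi^0$ does and
$\psi^s_{T,0}\circ\psi^s_{0,T}=Id$. By Theorem \ref{thm.stokes} on
$[0,T]\times[\eps,T]$, we also have
\begin{equation}\label{e.limit}
\varphi^\eps_{t,s}=\psi^t_{\eps,T}\circ\chi^\eps_{t,s}\circ\psi^s_{T,\eps}
\longrightarrow\varphi_{t,s}\quad\text{pointwise as }\eps\downarrow0.
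\end{equation}

\smallskip
\textbf{(3) The Lipschitz bound.} If $K$ is compact, then all minimizing
geodesics between points of $K$ lie in one closed ball, which is compact. By
regularity, $(\varphi_{t,s})_*$ is bounded on this ball uniformly in $s$ and
$t$. Hence $C_K:=\sup_{s,t}\Lip_K(\varphi_{t,s})<\infty$.

\smallskip
\textbf{(4) Comparison with $\mu$.} Let $0<\eps<h:=|t-s|$, let $J$ be the
interval between $s$ and $t$, and let $c$ be the image under $\gamma$ of the
contour
\[
(s,\eps)\to(s,h)\to(t,h)\to(t,\eps).
\]
Then $P(c)=\psi^t_{\eps,h}\circ\varphi^h_{t,s}\circ\psi^s_{h,\eps}$. By
Eq.~(\ref{e.int}), we may use Eq.~(\ref{e.stokes}) on $J\times[\eps,h]$ with
$L=CT^\alpha$, which gives
\[
d_M\big(\varphi^\eps_{t,s},P(c)\big)\le Ch\int_0^h\lambda^{\theta-2}\,d\lambda
\le Ch^\theta.
\]
By Eq.~(\ref{e.scale}),
\[
\ell(\delta_{h^{-\alpha}}c)\le Ch^{-\alpha}
\Big(2\int_0^h\lambda^{\alpha-1}\,d\lambda+h\cdot h^{\alpha-1}\Big)\le C.
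\]
So Corollary \ref{cor.log} applies with $r=h^\alpha$, for which
$r^{\kappa+1}=h^\theta$. The triangle inequality then yields
\[
d_M\big(\varphi^\eps_{t,s},e^{V_{A(\eps)}}\big)\le Ch^\theta,\quad\text{where }
A(\eps):=\log\big(\gamma(s,\eps)^{-1}\gamma(t,\eps)\big).
\]
As $\eps\downarrow0$ we have $A(\eps)\to\log X_{s,t}$, and so
$e^{V_{A(\eps)}}\to\mu_{t,s}$ pointwise. With Eq.~(\ref{e.limit}), this proves
Eq.~(\ref{e.main}).

\subsection{Uniqueness proof\label{sec.4.2}}

This part is the usual argument; compare \cite{Bailleul,Driver}. Let
$\tilde\varphi$ be continuous and satisfy items (1)--(3) of Theorem
\ref{thm.main}, with constant $\tilde C$. Fix $s$ and $m$, and put
$y_u:=\tilde\varphi_{u,s}(m)$ and $z_u:=\varphi_{s,u}(y_u)$. The set
$K:=\{\varphi_{v,u}(y_u):u,v\in[0,T]\}$ is compact and contains each point
$y_v=\tilde\varphi_{v,u}(y_u)$. Therefore
\[
d(z_v,z_u)=d\big(\varphi_{s,v}(\tilde\varphi_{v,u}(y_u)),\,
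\varphi_{s,v}(\varphi_{v,u}(y_u))\big)\le C_K(C+\tilde C)|v-u|^\theta.
\]
Since $\theta>1$, the path $z$ is constant and equal to $z_s=m$. That is,
$\tilde\varphi_{u,s}(m)=\varphi_{u,s}(m)$ for all $u$. This completes the proof
of Theorems \ref{thm.main} and \ref{thm.rep}.\qed

\section{Appendix: Proof of Corollary \ref{cor.conf}\label{sec.5}}

A $1$-Lipschitz function on a Riemannian manifold is a uniform limit of smooth
$2$-Lipschitz functions \cite[Theorem 1]{AFLR}. Approximating $2+d(o,\cdot)$ to
within $1$, we obtain $w\in C^\infty(M)$ with
\[
1+d(o,\cdot)\le w\le3(1+d(o,\cdot))\quad\text{and}\quad|\nabla w|\le2.
\]
The distance of $\hat g:=w^{-2}g$ lies between $\bar d/3$ and $\bar d$. The
function $\log w$ is proper and is $2$-Lipschitz for $\hat g$, so $\hat g$ is
complete.

Let $Y=V_A$. Integrating $\nabla Y$ along minimizing geodesics from $o$ gives
$|Y|_g\le|Y(o)|_g+|\nabla Y|_M\,d(o,\cdot)$. Hence $|Y|_{\hat g}=|Y|_g/w$ is
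bounded. The Levi-Civita derivative of $\hat g$ is
\[
\hat\nabla_vY=\nabla_vY-w^{-1}\big[(vw)Y+(Yw)v-g(v,Y)\nabla w\big],
\]
and an endomorphism of $T_mM$ has the same operator norm for $g$ as for
$\hat g$. So $\hat\nabla Y$ has norm at most $|\nabla Y|_M+6|Y|_g/w$, which is
bounded. Theorem \ref{thm.main} now applies to $(M,\hat g)$.\qed

\end{document}
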